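\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\RR{\mathbb{R}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\length}{length}

\title{Rational ellipticity and flat quotients: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Mendes, Minuzzo and Radeschi: under an orientability condition, a variationally complete action on a compact simply connected manifold has flat quotient exactly when the manifold is rationally elliptic. The proof uses neither surgery theory nor the Burago--Ivanov theorem. Flatness is obtained directly, from harmonic one-forms and the mean ergodic theorem.
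\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact, simply connected manifold. One calls $M$ \emph{rationally elliptic} when $\pi_*(M)\otimes\QQ$ has finite dimension, and \emph{rationally hyperbolic} when it does not. If a compact Lie group $G$ acts on $M$ by isometries, ellipticity can often be read from the orbit space. It holds in cohomogeneity one \cite{GH87}, for polar actions with flat or spherical sections \cite{GZ12}, in cohomogeneity two when $M/G$ is not hyperbolic \cite{GWY19}, and when $M/G$ is also a quotient of a closed manifold with zero topological entropy \cite{KR23}.

It was suggested in \cite{GZ12,GWY19} that, conversely, a hyperbolic quotient should force rational hyperbolicity. Mendes, Minuzzo and Radeschi \cite{MMR25} found counterexamples, but proved a converse for actions with the following property, where $L=G/H$ is a principal orbit:
\[
(P)\qquad |\pi_0(H)|\ \text{is odd,}\quad\text{or}\quad H^1(L;\ZZ_2)=0 .
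\]
Our goal is a simpler proof of their main theorem.

\begin{mainthm}[\cite{MMR25}]\label{T:main}
Consider a variationally complete action of $G$, with property $(P)$, on a compact, simply connected Riemannian manifold $M$. Then the rational ellipticity of $M$ is equivalent to the flatness of $M/G$.
\end{mainthm}

The geometric core of Theorem \ref{T:main} is a rigidity statement.

\begin{mainthm}\label{T:flat}
Let $N$ be a complete, simply connected Riemannian manifold without conjugate points. If some discrete abelian group of isometries acts cocompactly on $N$, then $N$ is flat.
\end{mainthm}

When the quotient is diffeomorphic to a torus, this is Hopf's conjecture, proved by Burago and Ivanov \cite{BI94}. In \cite[Lemma 5.3]{MMR25} the general case is reduced to that one by raising the dimension to at least five and applying the surgery classification of homotopy tori \cite{Wal99}.

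As in \cite{MMR25}, we count horizontal geodesics by showing that the energy functional is perfect. The simplifications are these.
\begin{itemize}
\item Theorem \ref{T:flat} is proved from scratch in about a page. The Albanese map does not decrease large distances, up to a constant, and its mean square derivative is $1$. These two facts force it to be an isometry.
\item In \cite{MMR25} the quotient is first shown to be a Coxeter orbifold, using the structure theory of singular Riemannian foliations, and indices are then compared with word lengths. We replace this by one observation: a perfect Morse function on a connected space has only one critical point of index zero.
\item With the Bott--Samelson cycles in their original, group-theoretic form, perfectness needs no general position, and the two cases of $(P)$ become one.
\end{itemize}
Apart from textbook tools, we quote only the three theorems stated in Section \ref{S:prelim}, on which \cite{MMR25} also relies. We do not discuss the counterexamples of \cite{MMR25}, or its variant for inhomogeneous foliations.

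Several ideas are borrowed. Section \ref{S:perfect} is the argument of Bott and Samelson \cite{BS58}, and the use of $(P)$ to orient their cycles comes from \cite{MMR25}. In the proof of Theorem \ref{T:flat}, the plan of combining the stable norm, equivariant Lipschitz functions and an average over the geodesic flow is that of \cite{BI94}. The first step goes back to Busemann (see \cite{CS86}), the second is the known comparison of stable and $L^2$ norms (see \cite{BK04}), and the third is a form of the energy--intersection inequality of Croke and Fathi \cite{CF90}. What we have not found in the literature is the remark that applying this inequality to the Albanese map gives the whole theorem, without the inscribed ellipsoid of \cite{BI94}. Lebedeva \cite{Leb05} extended \cite{BI94} to spaces of polynomial growth; we do not use her result.

Section \ref{S:prelim} fixes notation. Section \ref{S:growth} draws the consequences of perfectness, Section \ref{S:perfect} derives perfectness from $(P)$, and Section \ref{S:proof} proves Theorems \ref{T:flat} and \ref{T:main}.

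\section{Preliminaries on variationally complete actions}\label{S:prelim}

Throughout, $M$ is compact and simply connected, with diameter $D$, and $G$ is a compact connected Lie group acting on $M$ by isometries. Homology has rational coefficients, and $\beta_k(X)=\sum_{i\le k}\dim H_i(X)$.

\begin{rem}
These are the conventions of \cite{MMR25}, and they lose nothing. Passing to the identity component replaces $H$ by an open subgroup, $L$ by a component, and $M/G$ by a finite orbifold cover. If a connected $G$ is not compact, its orbits are still closed in the setting of Theorem \ref{T:main} \cite[Theorem 1.2]{Lyt10}, so we may use its closure in the isometry group. This replaces $\pi_0(H)$ by a quotient. Both changes preserve $(P)$.
\end{rem}

\subsection{Horizontal geodesics and the quotient}
A geodesic is \emph{horizontal} if it is orthogonal to one, and hence to all, of the orbits it meets. Let $\gamma$ be a horizontal geodesic starting at a principal point $p$, and let $H=G_p$. Since $H$ acts trivially on the normal space $\nu_p$ of the orbit, it fixes $\gamma$ pointwise. Conversely, an element of $G$ fixing a subsegment of $\gamma$ fixes $p$, so it lies in $H$. By the slice theorem, $G_{\gamma(t)}=H$ outside a discrete set of times. We call $t$ \emph{singular} if $\dim G_{\gamma(t)}>\dim H$.

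The action is \emph{variationally complete} \cite{BS58} if every variation field of a family of horizontal geodesics which is tangent to the orbits at two different times is the restriction of a Killing field of the action. By \cite[Proposition 2.1]{LT07} this agrees with the definition in \cite{MMR25}. We assume it from now on.

\begin{thm}[{\cite[Theorem 1.3 and Section 4]{LT10}}]\label{T:LT}
The quotient $M/G$ is isometric to $N/W$, where $N$ is a complete, simply connected Riemannian manifold without conjugate points and $W$ is a discrete group of isometries of $N$. Horizontal geodesics of $M$ project to orbifold geodesics of $N/W$.
\end{thm}

To say that $M/G$ is \emph{flat} means that $N$ is flat. Principal orbits correspond to points of $N$ with trivial stabilizer, since both give the points of the quotient with Euclidean tangent cone. The exponential maps of $N$ are diffeomorphisms, so any two points $x,y\in N$ are joined by a unique geodesic $[x,y]$, and it is minimizing.

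Let $p$ be a principal point and $L$ a principal orbit, and let $x,y\in N$ lie over their images. Identifying $\nu_p$ with $T_xN$ gives a length-preserving bijection
\begin{equation}\label{E:bij}
\{\text{horizontal geodesics from $p$ to $L$}\}\longleftrightarrow\{[x,y'] : y'\in Wy\},
\end{equation}
under which corresponding geodesics have the same projection.

\subsection{The energy functional}
Let $\Omega=\Omega_{p,L}$ be the Hilbert manifold of $W^{1,2}$ paths $c:[0,1]\to M$ from $p$ to $L$. It has the homotopy type of the corresponding space of continuous paths. The energy $E(c)=\int_0^1|c'|^2$ satisfies the Palais--Smale condition, and its critical points are the horizontal geodesics from $p$ to $L$. See \cite{PT88} for the Morse theory used below.

\begin{lemma}\label{L:index}
Every critical point $\gamma$ is nondegenerate, and for a constant $C$ depending only on $M$,
\[
\ind\gamma=\sum_{0<t<1}\big(\dim G_{\gamma(t)}-\dim H\big)\ \le\ C(\length\gamma+1).
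\]
\end{lemma}

\begin{proof}
Let $m(t)$ be the dimension of the space of $L$-Jacobi fields along $\gamma$ that vanish at $t\in[0,1)$. By the index theorem, $\gamma$ has nullity $m(0)$ and index $\sum_{0<t<1}m(t)$. By variational completeness, these fields are the restrictions of the Killing fields in $\mathfrak g_{\gamma(t)}$, and such a restriction is zero exactly when the field is in $\mathfrak h$. So $m(t)=\dim G_{\gamma(t)}-\dim H$, and $m(0)=0$.

Now cut $\gamma$ into $j\le \length\gamma/\operatorname{inj}(M)+1$ arcs shorter than $\operatorname{inj}(M)$. The index form is positive on the fields vanishing at the ends of all arcs, and these form a subspace of codimension at most $j\dim M$.
\end{proof}

We say that $E$ is \emph{perfect} if, for every choice of principal $p$ and $L$ and every $k$, the number of critical points of index $k$ equals $\dim H_k(\Omega_{p,L})$.

\subsection{Two facts about growth}
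We write $\Omega M$ for the based loop space.

\begin{thm}[{\cite[Section 33]{FHT01}}]\label{T:dich}
If $M$ is rationally elliptic, then $\beta_k(\Omega M)$ is bounded by a polynomial in $k$. Otherwise $\sum_{i\le k}\dim\pi_i(M)\otimes\QQ$ grows exponentially.
\end{thm}

A \emph{reflection} is an isometric involution fixing a hypersurface.

\begin{thm}\label{T:cox}
A discrete group of isometries of a complete, simply connected manifold which is generated by reflections is a Coxeter group \cite[Theorems 2.8 and 3.5]{AKLM07}. A finitely generated Coxeter group of polynomial growth is virtually abelian \cite[Proposition 17.2.1]{Dav08}.
\end{thm}

\section{Group growth and rational ellipticity}\label{S:growth}

In this section we assume that $E$ is perfect.

\begin{lemma}\label{L:length}
A horizontal geodesic $\gamma$ with principal endpoints satisfies
\[
\length\gamma\le D(\ind\gamma+1).
\]
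\end{lemma}

\begin{proof}
Since $M$ is simply connected and $L$ is connected, $\Omega_{p,L}$ is connected. So $E$ has exactly one critical point of index zero, which must be its minimum. Hence a horizontal geodesic with principal endpoints and no singular times has length at most $D$.

In general, the singular times cut $\gamma$ into at most $\ind\gamma+1$ arcs. Each arc is a limit of subarcs of the kind just considered, so it has length at most $D$.
\end{proof}

\begin{cor}\label{C:refl}
The subgroup $R\subset W$ generated by the reflections in $W$ acts cocompactly on $N$.
\end{cor}

\begin{proof}
Fix $x\in N$ with trivial stabilizer. The fixed sets of the nontrivial elements of $W$ are countably many totally geodesic submanifolds, of codimension at least two unless the element is a reflection. So for almost every $y\in N$ the stabilizer of $y$ is trivial, and no segment from $x$ to $Wy$ meets a fixed set of codimension at least two.

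For such a $y$, let $y'$ be a point of $Ry$ closest to $x$. If $[x,y']$ met the fixed set of a reflection $s$, it would cross it transversally. Reflecting the final part would give a path with a corner from $x$ to $sy'$, so that $d(x,sy')<d(x,y')$, a contradiction. Thus every point of $[x,y']$ has trivial stabilizer, and the corresponding horizontal geodesic has index zero. By Lemma \ref{L:length}, $d(x,Ry)\le D$. By continuity this holds for all $y$.
\end{proof}

\begin{prop}\label{P:growth}
The manifold $M$ is rationally elliptic if and only if $W$ has polynomial growth.
\end{prop}

\begin{proof}
Let $\mu_k$ be the number of critical points of index at most $k$. By Lemmas \ref{L:index} and \ref{L:length}, index and length bound each other linearly. So, by \eqref{E:bij}, $\mu_k$ grows polynomially exactly when $\#(Wy\cap B_r(x))$ does. By the \v{S}varc--Milnor lemma, this means that $W$ has polynomial growth.

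We compare $\mu_k$ with $M$ using a basic bound. If $F\to T\to B$ is a fibration and $B$ is homotopy equivalent to a CW complex, then filtering by skeleta gives
\begin{equation}\label{E:fib}
\beta_k(T)\le \beta_k(F)\cdot\#\{\text{cells of dimension}\le k\}.
\end{equation}

Suppose that $M$ is elliptic. By perfectness $\mu_k=\beta_k(\Omega)$. This grows polynomially by Theorem \ref{T:dich} and \eqref{E:fib}, applied to the endpoint fibration $\Omega M\to\Omega\to L$.

Conversely, suppose that $\mu_k$ grows polynomially. Fix $q\in L$ and set
\[
Y=\{(c,g)\in\Omega\times G : c(1)=gq\}.
\]
This is a principal $G_q$-bundle over $\Omega$, and by Morse theory $\Omega$ has a CW model with $\mu_k$ cells of dimension at most $k$. So $\beta_k(Y)$ grows polynomially by \eqref{E:fib}.

On the other hand, $Y$ is the homotopy fiber of the orbit map $G\to M$, that is, the loop space of $EG\times_GM$. The rational Hurewicz map of a loop space is injective (Cartan--Serre, see \cite[Section 16]{FHT01}). The fibration $\Omega M\to Y\to G$ therefore gives, for $i>\dim G$,
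\[
\dim\pi_{i+1}(M)\otimes\QQ=\dim\pi_i(Y)\otimes\QQ\le\dim H_i(Y).
\]
By Theorem \ref{T:dich}, $M$ is elliptic.
\end{proof}

\section{Bott--Samelson cycles and perfectness}\label{S:perfect}

Property $(P)$ is used only through the next lemma.

\begin{lemma}\label{L:P}
If $(P)$ holds, every continuous homomorphism $H\to\{\pm1\}$ is trivial.
\end{lemma}

\begin{proof}
A nontrivial one, with kernel $H'$, would make $|\pi_0(H)|$ even. It would also give a connected double cover $G/H'\to L$, so that $H^1(L;\ZZ_2)\ne0$.
\end{proof}

\begin{prop}\label{P:perfect}
If $(P)$ holds, then $E$ is perfect.
\end{prop}

\begin{proof}
Let $e$ be a critical value, let $Z$ be the finite set of critical points at that level, and write $\Omega^e=\{E\le e\}$. For small $\epsilon$,
\[
H_*(\Omega^{e+\epsilon},\Omega^{e-\epsilon})\cong H_*(\Omega^e,\Omega^e\setminus Z)=\bigoplus_{\gamma\in Z}H_*(\Omega^e,\Omega^e\setminus\{\gamma\}),
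\]
where the summand of $\gamma$ is one-dimensional, in degree $\ind\gamma$. It suffices to show that each summand is generated by the image of a class in $H_*(\Omega^e)$, for then all connecting homomorphisms vanish.

Fix $\gamma\in Z$, with singular times $t_1<\dots<t_r$. Put $t_0=0$, $t_{r+1}=1$ and $K_i=G_{\gamma(t_i)}$ for $1\le i\le r$. Let $\Delta$ be the quotient of $K_1\times\dots\times K_r$ by the free $H^r$-action
\[
(k_1,\dots,k_r)\mapsto(k_1h_1,\ h_1^{-1}k_2h_2,\ \dots,\ h_{r-1}^{-1}k_rh_r).
\]
It is a closed manifold (a point if $r=0$), and $\dim\Delta=\ind\gamma$ by Lemma \ref{L:index}. Forgetting the factors from the right exhibits $\Delta$ as an iterated bundle, with fibers $K_i/H$ and structure group $H$. By Lemma \ref{L:P}, $H$ acts on $\mathfrak k_i/\mathfrak h$ with positive determinant, so $K_i/H$ has a $K_i$-invariant orientation. Hence $\Delta$ is orientable.

Define a smooth map $\sigma:\Delta\to\Omega$ by
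\[
\sigma[k_1,\dots,k_r](t)=k_1\cdots k_i\,\gamma(t)\qquad (t_i\le t\le t_{i+1}).
\]
All these paths have energy $e$, and the base point $*=[1,\dots,1]$ is sent to $\gamma$. If one of them is a geodesic, it equals $\gamma$, since the two agree on $[0,t_1]$. Then each $k_1\cdots k_i$ fixes a subsegment of $\gamma$, so all $k_i$ lie in $H$. Thus $\sigma^{-1}(Z)=\{*\}$.

Likewise, the derivative of $\sigma$ at $*$ in the direction $(A_1,\dots,A_r)\in\bigoplus\mathfrak k_i$ is the field equal to $A_1+\dots+A_i$ on $[t_i,t_{i+1}]$. It vanishes only if all $A_i$ lie in $\mathfrak h$. So $\sigma$ is an immersion at $*$.

Choose Morse coordinates $(z_-,z_+)\in V_-\oplus V_+$ at $\gamma$, in which $E=e-|z_-|^2+|z_+|^2$. The projection $z_-$ identifies the summand of $\gamma$ with $H_*(V_-,V_-\setminus\{0\})$. Near $*$, the map $\sigma$ takes values in the cone $|z_-|=|z_+|$, and hence so does $d\sigma_*$. Therefore $z_-\circ\sigma$ is an immersion at $*$, and a local diffeomorphism because $\dim\Delta=\dim V_-$. It follows that the image of the fundamental class of $\Delta$ generates the summand of $\gamma$ and vanishes in the other summands.
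\end{proof}

\section{Proof of Theorems \ref{T:main} and \ref{T:flat}}\label{S:proof}

\begin{proof}[Proof of Theorem \ref{T:flat}]
Let $n=\dim N\ge1$ and fix $o\in N$. The given group is finitely generated, so it has a free abelian subgroup $\Gamma$ of finite index. Stabilizers are finite, so $\Gamma$ acts freely. As $N$ is contractible, the closed $n$-manifold $X=N/\Gamma$ is homotopy equivalent to a torus, and $\Gamma\cong\ZZ^n$. All integrals below are taken with respect to measures of total mass one.

Choose an $L^2$-orthonormal basis $\omega_1,\dots,\omega_n$ of the harmonic one-forms on $X$. Let $\Phi:N\to\RR^n$ be the lifted Albanese map, defined by $d\Phi=(\omega_1,\dots,\omega_n)$. Taking periods identifies $\Gamma$ with a lattice in $\RR^n$, in such a way that
\[
\Phi(a\cdot x)=\Phi(x)+a\qquad(a\in\Gamma).
\]
We write $|\cdot|$ for the Euclidean norm on $\RR^n$.

\smallskip\noindent\emph{Step 1: $\|a\|:=d(o,a\cdot o)$ extends to a seminorm on $\RR^n$.}
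For $a\neq0$ the function $x\mapsto d(x,a\cdot x)$ is smooth, and it descends to $X$ because $\Gamma$ is abelian. At a critical point $x$, the first variation formula shows that $a$ translates the geodesic through $x$ and $a\cdot x$. Geodesics minimize, so $d(x,(ja)\cdot x)=j\,d(x,a\cdot x)$ for $j\ge1$. Thus every critical value, and in particular both the maximum and the minimum, equals $\lim_j\|ja\|/j$. So the function is constant, and $\|ja\|=|j|\,\|a\|$ for all $j\in\ZZ$. Together with the triangle inequality, this lets us extend $\|\cdot\|$ to $\Gamma\otimes\QQ$ and then to $\RR^n$.

\smallskip\noindent\emph{Step 2: $\|a\|\le|a|$.}
Given $a\in\Gamma$, the Hahn--Banach theorem provides $\xi\in\RR^n$ with $\langle\xi,a\rangle=\|a\|$ and $|\langle\xi,b\rangle|\le\|b\|$ for all $b$. Put
\[
f(x)=\inf_{b\in\Gamma}\big(\langle\xi,b\rangle+d(x,b\cdot o)\big)\ \ge\ -d(x,o).
\]
Then $f$ is $1$-Lipschitz and $f(b\cdot x)=f(x)+\langle\xi,b\rangle$. So $f-\langle\xi,\Phi\rangle$ descends to a Lipschitz function on $X$, whose differential is $L^2$-orthogonal to the harmonic form $\sum\xi_i\omega_i$. Hence
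\[
|\xi|^2=\int_X\Big|\sum\xi_i\omega_i\Big|^2\le\int_X|df|^2\le1,
\]
and $\|a\|=\langle\xi,a\rangle\le|a|$. Since $\Phi$ is Lipschitz and equivariant, and every point of $N$ is within bounded distance of $\Gamma\cdot o$, there is a constant $C$ such that
\begin{equation}\label{E:expand}
|\Phi(x)-\Phi(y)|\ge d(x,y)-C\qquad(x,y\in N).
\end{equation}

\smallskip\noindent\emph{Step 3: the forms $\omega_i$ are parallel.}
On the unit tangent bundle $SX$, with its Liouville measure, consider the $\RR^n$-valued function $u(v)=(\omega_1(v),\dots,\omega_n(v))$. The mean of $\omega_i(v)^2$ over a unit tangent sphere is $|\omega_i|^2/n$, so
\[
\int_{SX}|u|^2=\frac1n\sum_{i=1}^n\int_X|\omega_i|^2=1 .
\]
Let $\phi_t$ be the geodesic flow, and let $\gamma_v$ be a lift to $N$ of the geodesic tangent to $v$. The time averages of $u$ are
\[
u_T(v)=\frac1T\int_0^Tu(\phi_tv)\,dt=\frac{\Phi(\gamma_v(T))-\Phi(\gamma_v(0))}{T}.
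\]
Since $\gamma_v$ is minimizing, \eqref{E:expand} gives $|u_T|\ge1-C/T$ everywhere.

By von Neumann's mean ergodic theorem, $u_T$ converges in $L^2$ to the orthogonal projection of $u$ onto the $\phi_t$-invariant functions. This projection has norm at least $1=\|u\|_{L^2}$, so it equals $u$. Being continuous, $u$ is therefore constant along every orbit of the flow, which says that $(\nabla_v\omega_i)(v)=0$ for all $v$. As $\omega_i$ is closed, $\nabla\omega_i$ is symmetric, and so $\nabla\omega_i=0$.

Parallel forms that are $L^2$-orthonormal are orthonormal at each point. Thus $N$ has a parallel coframe, and is flat.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Proposition \ref{P:perfect} the energy is perfect. So, by Proposition \ref{P:growth}, $M$ is rationally elliptic if and only if $W$ has polynomial growth.

If $N$ is flat, it is a Euclidean space, and its discrete cocompact group $W$ has polynomial growth.

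Conversely, suppose that $W$ has polynomial growth. By Corollary \ref{C:refl} its reflection subgroup $R$ is cocompact, hence finitely generated and of polynomial growth. By Theorem \ref{T:cox}, $R$ has an abelian subgroup of finite index, which is again cocompact. By Theorem \ref{T:flat}, $N$ is flat.
\end{proof}

\end{document}
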